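\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\renewcommand{\setminus}{\smallsetminus}
\providecommand\llb{\llbracket}
\providecommand\rrb{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\PN}{\mathcal P_{\mathrm{fin},0}(\mathbb N)}
\DeclareMathOperator{\rev}{rev}

\begin{document}

\title[On the automorphisms of a power monoid]{On the Automorphisms of the
Reduced Power Monoid of the Non-Negative Integers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite subsets of $\mathbb N$ that contain $0$ make up a monoid $\PN$ under
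set addition. Its automorphisms are known to be the identity and the map
$X \mapsto \max X - X$.

We give a self-contained proof of about one page. Inclusion between sets with
the same maximum can be detected by asking whether certain sumsets are
intervals, and this reduces the theorem to the fact that a finite path has no
non-trivial symmetry besides its reflection.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If two finite subsets $X$ and $Y$ of a monoid $H$ contain the identity, then so
does their product $XY := \{xy \colon x \in X,\ y \in Y\}$. Such subsets
therefore constitute a monoid, known as the \evid{reduced (finitary) power
monoid} of $H$. The systematic study of structures of this kind goes back to
Tamura and Shafer \cite{TS}. Much of the current interest in them comes from
factorization theory and additive combinatorics; see \cite{FT, BG} and the
survey \cite{Tr}.

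Every automorphism of $H$ acts on the reduced power monoid by direct images, and
one would like to know whether there are further symmetries. The first example
to look at is $H = (\mathbb N, +)$, whose reduced power monoid is written
additively and denoted by $\PN$. Although $(\mathbb N, +)$ has no non-trivial
automorphism, $\PN$ does have one, as noted by Bienvenu and Geroldinger
\cite{BG}. It is the \evid{reversion map}
\[
\rev \colon X \mapsto \max X - X.
\]
Tringali and Yan \cite[Theorem 3.2]{TY} showed that there are no others. It has
since been pointed out in \cite{BT, PD} that the result already appears in a
1984 paper of Byrd, Lloyd, Pedersen, and Stepp \cite[Theorem 1]{BLPS84}. We know
that paper only from these reports, so the comparisons below do not cover it.

The proof in \cite{TY} starts from Nathanson's structure theorem for iterated
sumsets. It then builds several families of fixed points, and ends with an
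induction on the number of intervals needed to write a set as their union.
Bhowmik and Tringali \cite[Theorem 1.2]{BT} found another proof, which also
settles the case of every numerical monoid. They combine a theorem on the images
of two-element sets, a counting argument of Rago \cite[Lemma 4]{Ra26} showing
that cardinalities are preserved, the invariance of the autocorrelations
$|X \cap (X+h)|$, and the construction of fixed points from \cite{TY}.

The proof given here (Theorem \ref{thm:main}) uses none of these tools and
quotes no outside result. Its key step is that an automorphism preserves
inclusion between sets with the same maximum $n$ (Lemma \ref{lem:inclusion}). On
these sets, the automorphism is therefore induced by a permutation of
$1, \ldots, n-1$. Adding $\{0,1\}$ shows that the permutation takes neighbours
to neighbours, so it is the identity or the reflection (Proposition
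\ref{prop:path}). A single sumset then rules out that both cases occur.

Some ingredients are borrowed. Lemma \ref{lem:max} and its proof are essentially
those of \cite[Lemma 2.4 and Corollary 2.6]{TY}, and the idea of detecting gaps
by adding an interval is in \cite[Lemma 2.9]{TY}. The set $T$ in Lemma
\ref{lem:inclusion} is a truncated version of a folklore device: in an abelian
group $G$, an element $g$ lies in $X + (G \setminus (g - Y))$ exactly when
$X \not\subseteq Y$. To our recollection, complements of singletons also play a
role in the work on finite groups in \cite{BLPS77, Ra25}. What we add to the
approaches of \cite{TY, BT} is the preservation of inclusion and the resulting
reduction to a path.

\subsection*{Notation and terminology.}
We write $\mathbb N$ for the non-negative integers. An \evid{interval} is a set
$\llb a, b \rrb := \{x \in \mathbb Z \colon a \le x \le b\}$. For
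$X, Y \subseteq \mathbb Z$ and $k \in \mathbb N$, we put
$X + Y := \{x + y \colon x \in X,\ y \in Y\}$ and
$k - X := \{k - x \colon x \in X\}$, and $kX$ stands for the sum of $k$ copies
of $X$, with $0X := \{0\}$. Finally,
\[
\mathscr S_n := \{X \in \PN \colon \max X = n\}
= \{X \colon \{0, n\} \subseteq X \subseteq \llb 0, n \rrb\}
\qquad (n \in \mathbb N).
\]

\section{Preliminaries}
\label{sec:preliminaries}

We first dispose of the easy half of the theorem, and then prove two lemmas on
what an automorphism has to preserve.

\begin{remark}\label{rem:rev}
Since $\max(X + Y) = \max X + \max Y$, we have $\rev(X+Y) = \rev(X) + \rev(Y)$
for all $X, Y \in \PN$. Also, $\rev$ preserves maxima and so is its own inverse.
Thus $\rev$ is an automorphism. It fixes the four sets with maximum at most $2$,
but it moves $\{0, 1, 3\}$.
\end{remark}

\begin{lemma}\label{lem:max}
Let $f$ be an automorphism of $\PN$, and let $X \in \PN$. Then
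$\max f(X) = \max X$. Moreover, $f$ fixes every interval $\llb 0, k \rrb$ with
$k \in \mathbb N$, and $f(X)$ is an interval if and only if $X$ is.
\end{lemma}

\begin{proof}
Put $n := \max X$ and $c := \max f(\{0,1\})$. As
$\{0, n\} \subseteq X \subseteq \llb 0, n \rrb$, we have
$X + \llb 0, n \rrb = \llb 0, 2n \rrb$, that is,
\[
X + n\{0,1\} = 2n\{0,1\}.
\]
Applying $f$ and taking maxima gives $\max f(X) = c \max X$. The choice
$X = f^{-1}(\{0,1\})$ shows that $c = 1$. Hence $f$ preserves maxima and fixes
$\{0,1\}$, and so it fixes $k\{0,1\} = \llb 0, k \rrb$ for every $k$. The last
claim follows because $f$ is injective.
\end{proof}

\begin{lemma}\label{lem:inclusion}
Let $f$ be an automorphism of $\PN$, and let $X, Y \in \mathscr S_n$ with
$n \ge 1$. Then $X \subseteq Y$ if and only if $f(X) \subseteq f(Y)$.
\end{lemma}

\begin{proof}
Consider the set
\[
T := \llb 0, 3n \rrb \setminus (2n - Y).
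\]
Since $2n - Y \subseteq \llb n, 2n \rrb$, it contains
$\llb 0, n-1 \rrb \cup \llb 2n+1, 3n \rrb$. So $T \in \PN$, and every
$Z \in \mathscr S_n$ satisfies
\[
\llb 0, 4n \rrb \setminus \{2n\} \subseteq \{0, n\} + T \subseteq Z + T
\subseteq \llb 0, 4n \rrb.
\]
For $z \in Z$, we have $2n - z \in T$ precisely when $z \notin Y$. Hence
$2n \in Z + T$ precisely when $Z \not\subseteq Y$, and therefore
\begin{equation}\label{equ:test}
Z + T \text{ is an interval} \iff Z \not\subseteq Y.
\end{equation}

Assume that $X \not\subseteq Y$. The sets $X + T$ and $Y + T$ both have maximum
$4n$, and by Eq.~\eqref{equ:test} only the first is an interval. Lemma
\ref{lem:max} then yields
\[
f(Y) + f(T) \subsetneq \llb 0, 4n \rrb = f(X) + f(T),
\]
whence $f(X) \not\subseteq f(Y)$. For the converse, apply the same argument to
$f^{-1}$ and the sets $f(X), f(Y) \in \mathscr S_n$.
\end{proof}

\section{Main result}
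\label{sec:main}

We begin by describing an automorphism on one family $\mathscr S_n$ at a time.

\begin{proposition}\label{prop:path}
Let $f$ be an automorphism of $\PN$, and let $n \in \mathbb N$. Either
$f(X) = X$ for all $X \in \mathscr S_n$, or $f(X) = \rev(X)$ for all
$X \in \mathscr S_n$.
\end{proposition}

\begin{proof}
We may assume $n \ge 1$. By Lemmas \ref{lem:max} and \ref{lem:inclusion}, $f$
permutes $\mathscr S_n$, fixes $\llb 0, n \rrb$, and preserves inclusion in
$\mathscr S_n$ in both directions. So it permutes the maximal members of
$\mathscr S_n \setminus \{\llb 0, n \rrb\}$, which are the sets
$C_a := \llb 0, n \rrb \setminus \{a\}$ with $a \in I := \llb 1, n-1 \rrb$.
Write $f(C_a) = C_{\pi(a)}$, where $\pi$ is a permutation of $I$. For all
$X \in \mathscr S_n$ and $a \in I$, we have
\begin{equation}\label{equ:permutation}
a \notin X \iff X \subseteq C_a \iff f(X) \subseteq C_{\pi(a)}
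\iff \pi(a) \notin f(X).
\end{equation}

Now let $a, a+1 \in I$, and take $X := \llb 0, n \rrb \setminus \{a, a+1\}$.
The set $X + \{0,1\}$ misses $a+1$, so it is not an interval. By Lemma
\ref{lem:max}, neither is its image $f(X) + \{0,1\}$, which means that $f(X)$
omits two consecutive elements of $\llb 0, n \rrb$. By
Eq.~\eqref{equ:permutation}, the only elements it omits are $\pi(a)$ and
$\pi(a+1)$. Therefore $|\pi(a+1) - \pi(a)| = 1$.

The sequence $\pi(1), \ldots, \pi(n-1)$ thus runs through $I$ in steps of
$\pm 1$. It cannot change direction, as it would then repeat a value. So $\pi$
is either the identity or the reflection $a \mapsto n - a$, and the claim
follows from Eq.~\eqref{equ:permutation}.
\end{proof}

\begin{theorem}\label{thm:main}
The monoid $\PN$ has exactly two automorphisms, namely the identity and the
reversion map $X \mapsto \max X - X$.
\end{theorem}

\begin{proof}
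By Remark \ref{rem:rev}, these are two distinct automorphisms. Suppose that $f$
is a third one, so that $f$ differs from $\rev$ on some $\mathscr S_m$ and from
the identity on some $\mathscr S_n$. By Proposition \ref{prop:path}, $f$ is the
identity on $\mathscr S_m$ and agrees with $\rev$ on $\mathscr S_n$. In
particular, $\rev$ is non-trivial on both families, whence $m, n \ge 3$.

The set
\[
Z := \{0, m-1, m\} + \{0, 1, n\}
\]
contains $1$ and $m + n - 1 = \max Z - 1$. So $1$ belongs to both $Z$ and
$\rev(Z)$, and hence to $f(Z)$ by Proposition \ref{prop:path}. However,
\[
f(Z) = \{0, m-1, m\} + \{0, n-1, n\}
\]
does not contain $1$, a contradiction.
\end{proof}

\section{Prospects for future research}
\label{sec:prospects}

Our argument relies on the presence of $\{0,1\}$ and of the intervals
$\llb 0, k \rrb$. As it stands, it does not apply to numerical monoids other
than $\mathbb N$, for which the reduced power monoid has no non-trivial
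automorphism \cite[Theorem 1.2]{BT}. It would be interesting to have an analogue
of the test in Eq.~\eqref{equ:test} that gives an equally short proof of that
result.

The argument also needs surjectivity, first of all to get $c = 1$ in Lemma
\ref{lem:max}. Without it there are more examples, since the dilation
$X \mapsto \{kx \colon x \in X\}$ is an injective endomorphism for every integer
$k \ge 1$. We do not know the answer to the following.

\begin{question*}
Is every injective endomorphism of $\PN$ a dilation, possibly composed with the
reversion map?
\end{question*}

\end{document}
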